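\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\PH}{\mathcal P_H}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\widehat a}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{A Short Proof for Robust Utility Maximization\\ in Non-dominated Models with 2BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

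\begin{document}
\maketitle

\begin{abstract}
Matoussi, Possama\"i and Zhou solved the problem of constrained utility maximization under volatility uncertainty by means of a second order backward stochastic differential equation (2BSDE) with quadratic growth. We give a short proof of their theorem, including existence and uniqueness for the 2BSDE. From the theory of backward equations we use only Kobylanski's existence theorem for a single measure. The solution is obtained as a uniform limit of ordinary BSDE solutions placed end to end, so no nonlinear Doob--Meyer theorem is needed, and an elementary entropy bound replaces the reverse H\"older and Muckenhoupt inequalities. Exponential, power and logarithmic utilities are treated together, for an arbitrary closed constraint set.
\end{abstract}

\section{Introduction}

An investor with utility function $U$, capital $x$ and liability $\xi$, who hesitates between the models of a family $\mathcal P$, has to compute
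$$V^\xi(x):=\sup_{\pi\in\Ac}\ \inf_{\P\in\mathcal P}\E^\P\big[U(X_T^\pi-\xi)\big],$$
where $X^\pi$ is the wealth produced by the strategy $\pi$. For a single model and constrained strategies, Rouge and El Karoui \cite{rek} and Hu, Imkeller and M\"uller \cite{him} expressed this value through a quadratic backward stochastic differential equation (BSDE). If only bounds on the volatility are known, no measure dominates $\mathcal P$. Denis and Kervarec \cite{dk} studied this case by duality. Matoussi, Possama\"i and Zhou \cite{mpz} then proved that, for exponential, power and logarithmic utilities, an optimal strategy exists and the value is given by a 2BSDE in the sense of Soner, Touzi and Zhang \cite{stz}. They required small data or a smooth constraint set, restrictions which Lin \cite{lin} later removed.

These proofs have two layers. The first is the wellposedness of the 2BSDE \cite{pz,lin}. Following \cite{stz,stz2}, one defines a value function on shifted spaces, regularizes its paths, and applies a nonlinear Doob--Meyer theorem \cite{peng,my}. Uniqueness and the minimum condition rest on the reverse H\"older and Muckenhoupt inequalities for BMO martingales. The second layer is a verification argument, which carries the minimum condition through a stochastic exponential. Other constructions of such equations use Krylov's estimates for fully nonlinear PDEs \cite{hls}, or analytic sets and reflected BSDEs \cite{prs}.

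We prove both layers from the beginning. Three observations make this short.
\begin{enumerate}
\item The value function is continuous in time. Solving the ordinary BSDE on each interval of a grid therefore gives supersolutions which converge to it \emph{uniformly}, and It\^o's formula for a square gives the decomposition.
\item The generator is a maximum of quadratic functions. The resulting tangent inequality yields comparison, stability, uniqueness and the minimum condition. The change of measure involved is controlled by the usual a priori estimate, applied a second time.
\item Verification does not need the minimum condition. One bound uses only that $K$ is nondecreasing, and the other is a statement about one measure at a time.
\end{enumerate}

Only the proof is new, and it exploits the form of the generator; the equations in \cite{pz,lin} are more general. Several ingredients are borrowed. The conditioning and pasting in Step 1 below are standard dynamic programming, as in \cite{stz2,nutz}, and time continuity of such value functions is familiar from path-dependent PDEs \cite{rtz}. The exponential estimates are those of \cite{kob,bh,pz}. The grid goes back to Rao's proof of the Doob--Meyer theorem \cite{rao}, and the passage to the limit is an easy case of semimartingale stability \cite{bp,bek}. Comparing two solutions under a measure attached to one of them is an idea used in \cite{dhr}. The identity behind the verification comes from \cite{him}.

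Section \ref{s2} gives the setting and states the three classical results we quote. Section \ref{s3} solves the 2BSDE, and Section \ref{s4} contains the verification. The theorems of \cite{mpz} are read off in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Probability spaces}

Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\R^d$ with $\omega_0=0$, and put $\|\omega\|_t:=\sup_{r\le t}|\omega_r|$. We write $B$ for the canonical process, $\F=(\Fc_t)$ for its filtration and $\F^+=(\Fc_{t^+})$ for the right limit of $\F$. Under the Wiener measure $\P_0$ the canonical process is called $W$, the filtration is augmented, and conditional expectations are denoted by $\E_t$.

Fix positive definite matrices $\underline a\le\overline a$. Let $\Sigma$ be the set of $\F$-progressive processes with values in $\{a^{1/2}:\underline a\le a\le\overline a\}$. The models of \cite{mpz} are
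$$\PH:=\{\P^\sigma:\sigma\in\Sigma\},\qquad \P^\sigma:=\P_0\circ(B^\sigma)^{-1},\qquad B^\sigma:=\int_0^\cdot\sigma_r\,dW_r .$$
Quasi-surely (q.s.) means a.s.\ under each $\P\in\PH$. We write $\PH(t^+,\P)$ for the set of $\P'\in\PH$ which agree with $\P$ on $\Fc_{t^+}$.

Besides standard stochastic calculus, we use the following results.
\begin{itemize}
\item[(F1)] (Karandikar \cite{kar}.) Given two continuous $\F$-adapted processes, there is a single $\F$-progressive process which is their covariation under every measure for which both are semimartingales.
\item[(F2)] (Kobylanski \cite[Theorem 2.3]{kob}.) In a Brownian filtration, let $f_r(z)$ be progressive and continuous in $z$, with $|f_r(z)|\le C(1+|z|^2)$. For every bounded terminal value, the equation $dy=f_r(z)\,dr+z\cdot dW$ has a solution with $y$ bounded and $z$ square integrable.
\item[(F3)] (Kazamaki \cite[Theorem 2.3]{kaz}.) The stochastic exponential of a continuous BMO martingale is a uniformly integrable martingale.
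\end{itemize}

Differentiating from the left in (F1) gives a progressive density $\ha$ of $\langle B\rangle$. We reset it to $\overline a$ wherever it does not lie between $\underline a$ and $\overline a$. Since $\ha(B^\sigma)=\sigma^2$ a.e., we have $W=\int\ha(B^\sigma)^{-1/2}dB^\sigma$, so $B^\sigma$ generates the augmented Brownian filtration (cf.\ \cite[Lemma 8.1]{stz3}). Composition with $B^\sigma$ thus translates statements about $(B,\P^\sigma)$ into statements about $(B^\sigma,\P_0)$, and conversely. We do this freely.

\subsection{Spaces and norms}

The next three spaces consist of $\F^+$-progressive processes. The space $\mathbb D_H^\infty$ contains those which are q.s.\ c\`adl\`ag and bounded by a constant. The spaces $\mathbb H^2_H$ and $\BMO(\PH)$ contain the $\R^d$-valued $Z$ for which, respectively,
$$\sup_{\P\in\PH}\E^\P\int_0^T|Z_r|^2dr<\infty,\qquad \sup_{\P\in\PH}\ \sup_{\tau}\Big\|\E^\P_\tau\int_\tau^T|Z_r|^2dr\Big\|_{L^\infty(\P)}<\infty,$$
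where $\tau$ runs over stopping times. Inserting a power of $\ha$, as in \cite{mpz}, gives equivalent norms. Finally, $\mathcal L_H^\infty$ is the closure of the bounded uniformly continuous functions on $\Omega$ for the norm $\sup_{\P\in\PH}\|\cdot\|_{L^\infty(\P)}$.

We fix $\xi\in\mathcal L^\infty_H$ and a bounded $\F$-progressive $\R^d$-valued process $b$ which is uniformly continuous in $\omega$. For constant $\sigma$ the measure $\P^\sigma$ has full support, so on continuous functions the last norm is the supremum norm. Hence $\xi$ has a bounded uniformly continuous version, which we use from now on. The bounded nondecreasing function
$$m(\delta):=\sup_{\|\omega-\omega'\|_T\le\delta}\Big\{|\xi(\omega)-\xi(\omega')|+\Big(\int_0^T|b_r(\omega)-b_r(\omega')|^2dr\Big)^{1/2}\Big\}$$
then satisfies $m(0^+)=0$.

\subsection{The quadratic generator}

Let $A\subset\R^d$ be nonempty and closed, and let $\beta,\kappa\ge0$ with $c:=\beta+\kappa>0$. For $z\in\R^d$, $\underline a\le a\le\overline a$ and $|\mu|\le\sup|b|$, define
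$$h(\pi,z,a,\mu):=\frac\beta2|a^{1/2}(z-\pi)|^2+\frac\kappa2|a^{1/2}\pi|^2-\pi\cdot\mu,\qquad F(z,a,\mu):=-\min_{\pi\in A}h(\pi,z,a,\mu).$$
Put $A_a:=a^{1/2}A$ and $v:=(\beta a^{1/2}z+a^{-1/2}\mu)/c$. Completing the square gives
\begin{equation}\label{square}
F(z,a,\mu)=-\frac c2\dist^2(v,A_a)+\frac c2|v|^2-\frac\beta2|a^{1/2}z|^2 .
\end{equation}
The minimizers are the $\pi$ such that $a^{1/2}\pi$ belongs to the set $\Pi_{A_a}(v)$ of points of $A_a$ nearest to $v$. Let $p(z,a,\mu)$ be the lexicographically smallest minimizer, which is a Borel function. The function $F$ is continuous, and comparison with a fixed point of $A$ shows that
\begin{equation}\label{growth}
|p(z,a,\mu)|\le C(1+|z|),\qquad |F(z,a,\mu)|\le C(1+|z|^2).
\end{equation}
With $\pi=p(z,a,\mu)$, expanding $F(z',a,\mu')\ge-h(\pi,z',a,\mu')$ gives the tangent inequality
\begin{equation}\label{tangent}
F(z',a,\mu')-F(z,a,\mu)\ge-\beta(z-\pi)\cdot a(z'-z)-\frac\beta2|a^{1/2}(z'-z)|^2+\pi\cdot(\mu'-\mu).
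\end{equation}

\subsection{Quadratic 2BSDE}

Write $\widehat F_t(z):=F(z,\ha_t,b_t)$, and $K_{t,s}:=K_s-K_t$ for increments.

\begin{Definition}
A pair $(Y,Z)\in\mathbb D^\infty_H\times\mathbb H^2_H$ solves the 2BSDE if, for each $\P\in\PH$,
\begin{equation}\label{2bsde}
Y_t=\xi-\int_t^T\widehat F_r(Z_r)\,dr-\int_t^TZ_r\cdot dB_r+K^\P_{t,T},\qquad 0\le t\le T,\quad\P\text{-a.s.},
\end{equation}
with nondecreasing processes $K^\P$, null at $0$, which satisfy the minimum condition
\begin{equation}\label{min}
\einf_{\P'\in\PH(t^+,\P)}\E^{\P'}_t\big[K^{\P'}_{t,T}\big]=0\quad\P\text{-a.s.},\qquad t\in[0,T],\ \P\in\PH .
\end{equation}
\end{Definition}

This is the definition of \cite{mpz}, because $K^{\P'}_t=K^\P_t$ for $\P'\in\PH(t^+,\P)$. Let $(y^\P,z^\P)$ be the bounded solution of \eqref{2bsde} under the single measure $\P$, with $K^\P=0$. It exists by (F2) and is unique by Lemma \ref{comp} below.

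\begin{Theorem}\label{well}
The 2BSDE has a unique solution $(Y,Z)$. Moreover $Y$ is continuous and $\F$-adapted, $Z\in\BMO(\PH)$, and $Y_0=\sup_{\P\in\PH}y_0^\P$.
\end{Theorem}

\section{Wellposedness of the 2BSDE}\label{s3}

\subsection{Estimates for a fixed volatility}

We work on the Wiener space with a fixed $\sigma\in\Sigma$. A \emph{drift} is a progressive process $\mu$ with $|\mu|\le\sup|b|$. A \emph{supersolution} on $[t,s]$ with drift $\mu$ is a progressive triple $(Y,Z,K)$ such that $Y$ is bounded and c\`adl\`ag, $\int_t^s|Z_r|^2dr<\infty$, $K$ is nondecreasing, and
$$dY_r=F(Z_r,\sigma_r^2,\mu_r)\,dr+Z_r\cdot dB_r^\sigma-dK_r .$$
It is a \emph{solution} if $K=0$. By (F2), every bounded terminal value admits a solution.

Below, $C$ denotes a positive constant and $\phi$ a nondecreasing function with $\phi(0^+)=0$. Both may change from line to line. They depend only on the data of Section \ref{s2} and on a bound for the $Y$-components involved, and never on $\sigma$, $\mu$, $t$ or $s$.

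\begin{Lemma}\label{apriori}
Let $(Y,Z,K)$ be a supersolution on $[t,s]$. Put $\pi:=p(Z,\sigma^2,\mu)$ and $N:=\beta\int_t^\cdot(Z-\pi)\cdot dB^\sigma$.
\begin{itemize}
\item[\rm(i)] The measure $d\Q:=\exp(N_s-\frac12\langle N\rangle_s)\,d\P_0$ is a probability. For $R\in\{\P_0,\Q\}$ and every stopping time $\tau$ with values in $[t,s]$,
$$\E^R_\tau\Big[\int_\tau^s|Z_r|^2dr+K_{\tau,s}\Big]\le C.$$
\item[\rm(ii)] If $0\le\zeta\le1$, then $\E_t^\Q[\zeta]\le\phi(\E_t[\zeta])$ and $\E_t[\zeta]\le\phi(\E^\Q_t[\zeta])$.
\item[\rm(iii)] If $K=0$ and $\zeta$ is bounded and $\Fc_t$-measurable, then
$$|Y_t-\zeta|\le C_0(s-t)+\nu^{-1}\log\E_t\big[e^{\nu|Y_s-\zeta|}\big],$$
where the constants $C_0,\nu>0$ do not depend on the bound for $Y$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $R=\P_0$, or $R=\Q$ once $\Q$ is known to be a probability. By \eqref{growth} and Girsanov's theorem, $dY=g\,dr+Z\cdot dB^R-dK$, where $B^R$ is an $R$-local martingale with the same bracket as $B^\sigma$, and $|g|\le C_0(1+|\sigma Z|^2)$. Put $\nu:=2C_0+2$ and $\Phi_r:=e^{\nu(C_0r-Y_r)}$. By It\^o's formula, in which the jump correction is nonnegative by convexity,
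\begin{equation}\label{ito}
d\Phi\ge\nu\Phi_-\big(|\sigma Z|^2dr+dK-Z\cdot dB^R\big).
\end{equation}
As $\Phi$ and $1/\Phi$ are bounded, localization gives the estimate. The case $R=\P_0$ shows that $N$ is a BMO martingale. So $\Q$ is a probability by (F3), and the case $R=\Q$ follows.

(ii) By (i), $\E^R_t\langle N\rangle_s\le C$ for both measures. Since $N$ is a $\P_0$-local martingale and $N-\langle N\rangle$ is a $\Q$-local martingale, $\ell:=N_s-\frac12\langle N\rangle_s$ satisfies $\E^R_t|\ell|\le C$ for both. Splitting according to whether $|\ell|\le n$, we get $\E^\Q_t[\zeta]\le e^n\E_t[\zeta]+C/n$, and the same with the measures exchanged. Take $\phi(x):=\inf_{n\ge1}(e^nx+C/n)$.

(iii) When $K=0$, the computation \eqref{ito} also applies to $-Y$. Hence $e^{\nu(C_0r\pm Y_r)}$ are $\P_0$-submartingales. Multiply them by $e^{\mp\nu\zeta}$ and take logarithms.
\end{proof}

\begin{Lemma}\label{comp}
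On $[t,s]$, let $(Y,Z,K)$ be a supersolution with drift $\mu$, and $(y,z)$ a solution with drift $\mu'$.
\begin{itemize}
\item[\rm(i)] If $y_s\le Y_s+\delta$ and $\int_t^s|\mu-\mu'|^2dr\le\delta^2$ for a constant $\delta\ge0$, then $y_t\le Y_t+C\delta$. In particular, solutions are unique.
\item[\rm(ii)] If $y_s=Y_s$ and $\mu=\mu'$, then $Y_t-y_t\le\phi(\E_t[K_{t,s}])$ and $\E_t[K_{t,s}]\le\phi(Y_t-y_t)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Consider first any supersolution $(Y',Z',K')$ with drift $\mu'$. Let $\pi$ and $\Q$ be attached to $(Y,Z,K)$ by Lemma \ref{apriori}, so that $dB^\Q=dB^\sigma-\beta\sigma^2(Z-\pi)\,dr$. By \eqref{tangent},
$$d(Y'-Y)\ge\Big(\pi\cdot(\mu'-\mu)-\frac\beta2|\sigma(Z'-Z)|^2\Big)dr+(Z'-Z)\cdot dB^\Q+dK-dK'.$$
Apply It\^o's formula to $\Psi:=e^{c(Y'-Y)}$. The second order term absorbs the square because $c\ge\beta$, and the jump correction is nonnegative. As $\Psi$ and $1/\Psi$ are bounded, localization gives, for every stopping time $\tau$ with values in $[t,s]$,
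\begin{equation}\label{key}
\Psi_t+C^{-1}\E^\Q_t[K_{t,\tau}]\le\E_t^\Q\Big[\Psi_\tau+CK'_{t,\tau}+C\int_t^\tau|\pi||\mu'-\mu|\,dr\Big].
\end{equation}

(i) Take $Y'=y$ and $\tau=s$. By \eqref{growth}, Cauchy--Schwarz and Lemma \ref{apriori}(i), the right side of \eqref{key} is at most $1+C\delta$. Thus $c(y_t-Y_t)\le\Psi_t-1\le C\delta$.

(ii) Let $k:=1\wedge K_{t,s}$ and $\tau:=s\wedge\inf\{r\ge t:K_{t,r}\ge1\}$. The jumps of $K$ are those of $-Y$ and so are bounded. Therefore
\begin{equation}\label{trunc}
K_{t,\tau}+\mathbf 1_{\{\tau<s\}}\le Ck .
\end{equation}
Apply \eqref{key} with $y$ in the role of $Y$, and $Y$ in the role of $Y'$; call $\widetilde\Q$ the measure attached to $y$. Since $\Psi_\tau=1$ on $\{\tau=s\}$, \eqref{trunc} and Lemma \ref{apriori}(ii) give
$$c(Y_t-y_t)\le\Psi_t-1\le C\,\E_t^{\widetilde\Q}[k]\le\phi(\E_t[K_{t,s}]).$$
Next apply \eqref{key} with $Y'=y$ on the whole of $[t,s]$. This gives $\E^\Q_t[k]\le C(1-\Psi_t)\le C(Y_t-y_t)$. By Lemma \ref{apriori} and \eqref{trunc},
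\[
\E_t[K_{t,s}]=\E_t\big[K_{t,\tau}+\mathbf 1_{\{\tau<s\}}\E_\tau[K_{\tau,s}]\big]\le C\,\E_t[k]\le\phi(Y_t-y_t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{well}}

There are five steps. We define the value function, show that it is continuous in time, decompose it, check the minimum condition, and prove uniqueness. By Lemma \ref{apriori}(iii) with $\zeta=0$, all the solutions in Steps 1--4 are bounded by one constant.

\medskip\noindent
\textbf{Step 1: the value function.} Let $(\omega\otimes_t\omega')_r:=\omega_{r\wedge t}+\omega'_{r\vee t}-\omega'_t$, and let $\Sigma_t$ consist of the $\sigma\in\Sigma$ which depend only on the increments of $W$ after $t$. For $\sigma\in\Sigma_t$, let $J(t,\omega,\sigma)$ be the value at $t$ of the solution on $[t,T]$ with drift $b(\omega\otimes_tB^\sigma)$ and terminal value $\xi(\omega\otimes_tB^\sigma)$. It is a constant, since the equation can be solved in the filtration of those increments. Define
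$$u(t,\omega):=\sup_{\sigma\in\Sigma_t}J(t,\omega,\sigma),\qquad Y^\sigma_t:=u(t,B^\sigma)\quad(\sigma\in\Sigma).$$
Then $u$ is bounded and $u(T,\cdot)=\xi$. By Lemma \ref{comp}(i), each $J(t,\cdot,\sigma)$, and hence $u(t,\cdot)$, satisfies
\begin{equation}\label{space}
|u(t,\omega)-u(t,\omega')|\le Cm(\|\omega-\omega'\|_t).
\end{equation}

For $\sigma\in\Sigma$, let $y^\sigma:=y^{\P^\sigma}(B^\sigma)$. This is the solution with drift $b(B^\sigma)$ and terminal value $\xi(B^\sigma)$. Put $\sigma^w:=\sigma(w\otimes_t\cdot)\in\Sigma_t$. The measure $\P_0$ is the image of $\P_0\otimes\P_0$ under $\otimes_t$. For almost every $w$, the substitution $W\mapsto w\otimes_tW$ commutes with a given It\^o integral on $[t,T]$: this is clear for elementary integrands, and extends by the It\^o isometry and Fubini's theorem. So $y^\sigma(w\otimes_t\cdot)$ solves the equation which defines $J(t,B^\sigma(w),\sigma^w)$. By uniqueness,
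\begin{equation}\label{freeze}
y^\sigma_t(w)=J(t,B^\sigma(w),\sigma^w)\le Y^\sigma_t(w)\qquad\text{for $\P_0$-a.e. }w.
\end{equation}

Conversely, fix $\eps>0$. As $\gamma$ runs over $\Sigma_t$, the sets $\{J(t,\cdot,\gamma)>u(t,\cdot)-\eps\}$ are open, belong to $\Fc_t$, and cover the separable space $\Omega$. Choose a countable subcover, indexed by $\gamma^1,\gamma^2,\dots$, and let $i$ be an $\Fc_t$-measurable version of the first index whose set contains $B^\sigma$. Define $\sigma':=\sigma$ on $[0,t]$ and $\sigma':=\gamma^i$ on $(t,T]$. Then $\sigma'\in\Sigma$, and the equality in \eqref{freeze} gives
\begin{equation}\label{paste}
y_t^{\sigma'}\ge Y^\sigma_t-\eps .
\end{equation}
We call $\sigma'$ an \emph{$\eps$-optimal continuation of $\sigma$ at $t$}.

\medskip\noindent
\textbf{Step 2: continuity in time.} Let $t\le s$, and let $y^{\sigma,s}$ be the solution on $[0,s]$ with drift $b(B^\sigma)$ and terminal value $Y^\sigma_s$. Let $\sigma'$ be an $\eps$-optimal continuation of $\sigma$ at $s$. On $[0,s]$ the processes $y^\sigma$, $y^{\sigma,s}$ and $y^{\sigma'}$ solve the same equation, with different terminal values. By \eqref{freeze}, \eqref{paste} and Lemma \ref{comp}(i),
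\begin{equation}\label{chain}
y^\sigma_t\le y_t^{\sigma,s}\le y^{\sigma'}_t+C\eps\le Y^\sigma_t+C\eps .
\end{equation}
In particular $y_t^{\sigma,s}\le Y^\sigma_t$.

Now put $\zeta:=u(s,B^\sigma_{\cdot\wedge t})$ and $\delta:=s-t$. By Doob's inequality, the event $\sup_{t\le r\le s}|B^\sigma_r-B^\sigma_t|>\delta^{1/4}$ has conditional probability at most $C\delta^{1/2}$ given $\Fc_t$. Lemma \ref{apriori}(iii) and \eqref{space} therefore give
$$|y_t^{\sigma,s}-\zeta|\le C\delta+C\,\E_t|Y^\sigma_s-\zeta|\le C\big(m(\delta^{1/4})+\delta^{1/2}\big)=:\eta(\delta).$$
With \eqref{chain}, this yields $Y^\sigma_t\ge\zeta-\eta(\delta)$ and $y^\sigma_t\le\zeta+\eta(\delta)$. Apply the second inequality to an $\eps$-optimal continuation of $\sigma$ at $t$, which has the same $\zeta$, and let $\eps\to0$. We obtain $|Y^\sigma_t-\zeta|\le\eta(\delta)$, and so
\begin{equation}\label{short}
0\le Y^\sigma_t-y^{\sigma,s}_t\le2\eta(s-t).
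\end{equation}
Taking $\sigma$ constant, and using full support and \eqref{space}, we also get $|u(t,\omega)-u(s,\omega_{\cdot\wedge t})|\le\eta(s-t)$ for every $\omega$. Together with \eqref{space}, this shows that $u(\cdot,\omega)$ is continuous.

\medskip\noindent
\textbf{Step 3: the decomposition.} Fix $\sigma$, abbreviate $F_r(z):=F(z,\sigma_r^2,b_r(B^\sigma))$, and let $t_j:=jT/n$. Define
$$Y^n:=y^{\sigma,t_{j+1}}\ \text{ on }[t_j,t_{j+1}),\qquad Y^n_T:=\xi(B^\sigma).$$
Between grid points $Y^n$ is a solution. At a grid point it jumps downwards, since $Y^n_{t_j-}=Y^\sigma_{t_j}\ge Y^n_{t_j}$. So it is the first component of a supersolution $(Y^n,Z^n,K^n)$ on $[0,T]$, with $K_0^n=0$. By \eqref{short} and continuity of paths,
$$\sup_{t\le T}|Y^n_t-Y^\sigma_t|\le2\eta(T/n)\quad\text{a.s.}$$
Apply It\^o's formula to $(Y^n-Y^l)^2$, which vanishes at $T$. By Lemma \ref{apriori}(i),
\begin{align*}
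\E\int_0^T|\sigma(Z^n-Z^l)|^2dr&\le2\|Y^n-Y^l\|_\infty\,\E\Big[\int_0^T\big(|F_r(Z^n)|+|F_r(Z^l)|\big)dr+K^n_T+K^l_T\Big]\\
&\le C\big(\eta(T/n)+\eta(T/l)\big).
\end{align*}
Hence $Z^n$ converges in $L^2(dr\otimes d\P_0)$ to some $Z^\sigma$. By continuity and quadratic growth, $F(Z^n)\to F(Z^\sigma)$ in $L^1$. For each $t$ it follows that $K_t^n$ converges in $L^1$ to
$$K^\sigma_t:=Y^\sigma_0-Y^\sigma_t+\int_0^tF_r(Z^\sigma_r)\,dr+\int_0^tZ^\sigma_r\cdot dB^\sigma_r .$$
This continuous process is therefore nondecreasing, and $(Y^\sigma,Z^\sigma,K^\sigma)$ is a supersolution.

\medskip\noindent
\textbf{Step 4: the minimum condition.} Set $Y_t:=u(t,B)$. This process is bounded, continuous and $\F$-adapted, and $Y_0=\sup_\P y_0^\P$ because $\Sigma_0=\Sigma$. By Step 3 it is a semimartingale under every $\P\in\PH$. Using (F1), define
$$Z_t:=\ha_t^{-1}\,\frac{d\langle Y,B\rangle_t}{dt},$$
with the left derivative, and $Z_t:=0$ where that does not exist. Then $Z(B^\sigma)=Z^\sigma$ a.e.\ for every $\sigma$. So \eqref{2bsde} holds with nondecreasing $K^\P$, and $Z\in\BMO(\PH)$ by Lemma \ref{apriori}(i).

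Let $\P=\P^\sigma$ and $t<s$, and let $\sigma'$ be an $\eps$-optimal continuation of $\sigma$ at $s$. Then $\P':=\P^{\sigma'}$ agrees with $\P$ on $\Fc_s\supset\Fc_{t^+}$. By \eqref{chain} and \eqref{short}, $Y_t-y_t^{\P'}\le2\eta(s-t)+C\eps$. As $s$ and $\eps$ are arbitrary,
\begin{equation}\label{near}
\text{for every $\eps>0$ there is $\P'\in\PH(t^+,\P)$ with }Y_t-y^{\P'}_t\le\eps\ \text{ a.s.}
\end{equation}
This is trivially true for $t=T$ as well. Here and below, we use that an inequality between $\Fc_{t^+}$-measurable variables holds $\P'$-a.s.\ if and only if it holds $\P$-a.s. By Lemma \ref{comp}(ii), the measure in \eqref{near} satisfies $\E^{\P'}_t[K^{\P'}_{t,T}]\le\phi(\eps)$, which proves \eqref{min}.

\medskip\noindent
\textbf{Step 5: uniqueness.} Let $(\widetilde Y,\widetilde Z)$ be any solution of the 2BSDE, with nondecreasing processes $\widetilde K^\P$. For every $\P'\in\PH(t^+,\P)$, Lemma \ref{comp} and \eqref{freeze} give
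$$y_t^{\P'}\le\widetilde Y_t\le y_t^{\P'}+\phi\big(\E_t^{\P'}[\widetilde K^{\P'}_{t,T}]\big)\le Y_t+\phi\big(\E_t^{\P'}[\widetilde K^{\P'}_{t,T}]\big),$$
where $\phi$ does not depend on $\P'$. The first inequality and \eqref{near} show that $\widetilde Y_t\ge Y_t$. The essential infimum in \eqref{min} is the pointwise infimum over a countable subfamily, so the other inequalities show that $\widetilde Y_t\le Y_t$. By right continuity $\widetilde Y=Y$ q.s., and taking the covariation with $B$ gives $\widetilde Z=Z$. \qed

\section{Robust utility maximization}\label{s4}

The market has a bond with zero interest rate and $d$ stocks with prices $dS_t=\mathrm{diag}[S_t](b_t\,dt+dB_t)$. As in \cite{mpz}, the set $\Ac$ of admissible strategies consists of the $A$-valued processes in $\BMO(\PH)$ if $\beta>0$, and in $\mathbb H^2_H$ if $\beta=0$. Let $\Ac^\P\supset\Ac$ be defined in the same way for the single measure $\P$. To treat the three utilities at once, introduce a loss and a certainty equivalent,
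$$L^\pi:=\xi-\int_0^T\pi_t\cdot(dB_t+b_t\,dt)+\frac\kappa2\int_0^T|\ha_t^{1/2}\pi_t|^2dt,\qquad \Rc^\P[L]:=\frac1\beta\log\E^\P\big[e^{\beta L}\big],$$
with $\Rc^\P:=\E^\P$ when $\beta=0$.

\begin{Proposition}\label{verif}
Let $(Y,Z)$ solve the 2BSDE. Then $\pi^*:=p(Z,\ha,b)$ is admissible, and
$$Y_0=\sup_{\P\in\PH}\Rc^\P[L^{\pi^*}]=\inf_{\pi\in\Ac}\sup_{\P\in\PH}\Rc^\P[L^\pi]=\sup_{\P\in\PH}\inf_{\pi\in\Ac}\Rc^\P[L^\pi]=\sup_{\P\in\PH}\inf_{\pi\in\Ac^\P}\Rc^\P[L^\pi].$$
\end{Proposition}

\begin{proof}
Admissibility follows from \eqref{growth}, since $Z\in\BMO(\PH)$. Fix $\P\in\PH$ and $\pi\in\Ac^\P$. Let $(Y',Z',K')$ be either $(Y,Z,K^\P)$ or $(y^\P,z^\P,0)$, and put $M:=\int_0^\cdot(Z'-\pi)\cdot dB$. By \eqref{2bsde} and the definition of $h$,
\begin{equation}\label{ident}
L^\pi=Y'_0+\Big(M_T-\frac\beta2\langle M\rangle_T\Big)+\int_0^T\big(\widehat F_t(Z'_t)+h(\pi_t,Z'_t,\ha_t,b_t)\big)dt-K'_T .
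\end{equation}
We have $\Rc^\P[M_T-\frac\beta2\langle M\rangle_T]=0$. For $\beta>0$ this follows from Lemma \ref{apriori}(i) and (F3), and for $\beta=0$ from the square integrability of $M$. The integrand in \eqref{ident} is nonnegative, and it vanishes when $\pi=p(Z',\ha,b)$. So the first triple gives $\Rc^\P[L^{\pi^*}]\le Y_0$, and the second gives $\Rc^\P[L^\pi]\ge y_0^\P$. Hence
$$\sup_\P\Rc^\P[L^{\pi^*}]\le Y_0=\sup_\P y^\P_0\le\sup_\P\inf_{\Ac^\P}\Rc^\P[L^\pi]\le\sup_\P\inf_{\Ac}\Rc^\P[L^\pi]\le\inf_{\Ac}\sup_\P\Rc^\P[L^\pi].$$
The last term is at most the first, so all are equal.
\end{proof}

\section{Robust exponential utility}\label{s5}

Let $U(x)=-e^{-\beta x}$ with $\beta>0$. A strategy $\pi$ gives the amounts held in the stocks, so the wealth is $X^\pi=x+\int_0^\cdot\pi_t\cdot(dB_t+b_t\,dt)$. Put $\widehat\theta:=\ha^{-1/2}b$. The following is the main theorem of \cite{mpz}, without the smallness or smoothness assumption.

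\begin{Theorem}\label{main}
Let $\xi\in\mathcal L_H^\infty$ and let $A$ be nonempty and closed. The 2BSDE \eqref{2bsde}--\eqref{min} with generator
$$\widehat F_t(z)=-\frac\beta2\dist^2\Big(\ha_t^{1/2}z+\frac1\beta\widehat\theta_t,\,A_{\ha_t}\Big)+z\cdot\ha_t^{1/2}\widehat\theta_t+\frac1{2\beta}|\widehat\theta_t|^2$$
has a unique solution $(Y,Z)\in\mathbb D_H^\infty\times\mathbb H_H^2$, and
$$V^\xi(x)=\sup_{\pi\in\Ac}\inf_{\P\in\PH}\E^\P\big[U(X^\pi_T-\xi)\big]=-\exp\big(-\beta(x-Y_0)\big).$$
The supremum is attained by a strategy $\pi^*\in\Ac$ with $\ha_t^{1/2}\pi^*_t\in\Pi_{A_{\ha_t}}\big(\ha_t^{1/2}Z_t+\widehat\theta_t/\beta\big)$.
\end{Theorem}

\begin{proof}
Take $\kappa=0$. Then \eqref{square} is the stated generator, and $\E^\P[U(X^\pi_T-\xi)]=-e^{-\beta x}e^{\beta\Rc^\P[L^\pi]}$. Apply Theorem \ref{well} and Proposition \ref{verif}.
\end{proof}

\begin{Remark}
The last two equalities of Proposition \ref{verif} are the min-max property of \cite{mpz}.
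\end{Remark}

\section{Robust power and logarithmic utilities}\label{s6}

Now $\xi=0$ and $x>0$, and $\pi$ gives the proportions of wealth held in the stocks. With $\kappa=1$, the terminal wealth is $X_T^\pi=x\,e^{-L^\pi}$.

\begin{Theorem}
Let $A$ be nonempty and closed. In each case below, the 2BSDE with terminal value $0$ and the indicated generator has a unique solution $(Y,Z)\in\mathbb D_H^\infty\times\mathbb H_H^2$, and there is an optimal strategy $\pi^*\in\Ac$.
\begin{itemize}
\item[\rm(i)] For $U(x)=-x^{-\gamma}/\gamma$ with $\gamma>0$, the generator is
$$-\frac{\gamma(1+\gamma)}2\dist^2\Big(\frac{\ha_t^{1/2}z+\widehat\theta_t}{1+\gamma},\,A_{\ha_t}\Big)+\frac{\gamma|\ha_t^{1/2}z+\widehat\theta_t|^2}{2(1+\gamma)}-\frac12|\ha_t^{1/2}z|^2 .$$
The value is $-x^{-\gamma}e^{Y_0}/\gamma$, and $\ha_t^{1/2}\pi_t^*\in\Pi_{A_{\ha_t}}\big((\ha_t^{1/2}Z_t+\widehat\theta_t)/(1+\gamma)\big)$.
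\item[\rm(ii)] For $U(x)=\log x$, the generator is $-\frac12\dist^2(\widehat\theta_t,A_{\ha_t})+\frac12|\widehat\theta_t|^2$. The value is $\log x-Y_0$, and $\ha_t^{1/2}\pi^*_t\in\Pi_{A_{\ha_t}}(\widehat\theta_t)$.
\end{itemize}
\end{Theorem}

\begin{proof}
For (i), take $\beta=\gamma$, so that $\E^\P[U(X_T^\pi)]=-x^{-\gamma}e^{\gamma\Rc^\P[L^\pi]}/\gamma$. Apply Theorem \ref{well} and Proposition \ref{verif}, and multiply the solution by $\gamma$. This turns the generator into $\gamma\widehat F_t(z/\gamma)$, which by \eqref{square} is the one stated. For (ii), take $\beta=0$, so that $\E^\P[U(X_T^\pi)]=\log x-\Rc^\P[L^\pi]$, and apply the same two results.
\end{proof}

\begin{Remark}
In the arXiv version of \cite{mpz}, the formulas of case (i) are printed with $-\ha^{1/2}z$ in place of $\ha^{1/2}z$, and with a plus sign before the last term of the generator. We have corrected these signs, which are dictated by \eqref{ident}. The exponential and logarithmic formulas are exactly those of \cite{mpz}.
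\end{Remark}

\end{document}
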